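\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textbf{\arabic*.},ref=\arabic*}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\thet}{\vartheta}
\newcommand{\hy}{\hat y}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dinf}{\mathfrak d_\infty}
\newcommand{\ep}{\varepsilon}

\title{Affine theta functions expanded at the imaginary ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reading and Stella determined the theta functions indexed by the imaginary wall in acyclic affine type, their imaginary exchange relations, and the algebra that they span. We give a short proof of these results. When the base point tends to the imaginary ray, only a few terms of such a theta function survive, and the identities can be checked on those terms. The proof needs neither the explicit scattering diagram nor dominance regions, and it examines no broken lines. We also make a correction to the statements that is needed in some twisted types.
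\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gross, Hacking, Keel and Kontsevich \cite{GHKK} attach a theta function to each lattice point of a cluster scattering diagram. Points of the $\mathbf g$-vector fan give the cluster monomials. For an acyclic exchange matrix of affine type, this fan misses only the relative interior of one cone, the imaginary wall. Reading and Stella \cite{RS} determined the theta functions indexed by that cone.

Their proof computes structure constants by listing pairs of broken lines. It controls the lists with the explicit scattering diagram of \cite{affscat}, the dominance regions of \cite{affdomreg}, and a theory of periodic broken lines. The identities then require separate geometric case analyses.

Here we move the base point once, toward the imaginary ray, and compute with the limiting expansions. The Coxeter element $c$ permutes the expansions indexed by the imaginary wall. A power series has nonnegative exponents, so each exponent that occurs must remain nonnegative under every power of $c$. This leaves few possibilities. Up to their leading monomials, the expansions that we need are
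\[1+\hy^{m\delta}\qquad\text{and}\qquad 1+\hy^{\beta_1}+\hy^{\beta_1+\beta_2}+\dots+\hy^{\beta_1+\dots+\beta_j}.\]
The argument rests on general theorems of \cite{GHKK}, including positivity, and on the root combinatorics of \cite{affdenom} in which the results are phrased. No result of \cite{RS}, \cite{affscat} or \cite{affdomreg} is used. We prove the following results of \cite{RS}.

\begin{itemize}
\item \textbf{Theorems \ref{t:delta}, \ref{t:cheb} and \ref{t:prod}} determine the theta functions in the imaginary wall \cite[Theorems 3.1 and 3.3--3.5]{RS}.
\item \textbf{Theorem \ref{t:exch}} is the imaginary exchange relation \cite[Theorem 3.8]{RS}.
\item \textbf{Theorem \ref{t:sub}} gives the imaginary subalgebra and the tube subalgebras \cite[Theorems 3.9 and 3.10]{RS}.
\item \textbf{Theorem \ref{t:gca}} describes these algebras in terms of generalized cluster algebras of type C \cite[Section 3.4]{RS}.
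\end{itemize}

In \cite{RS}, the simple roots of each tube are said to sum to the primitive imaginary root $\delta$. In some twisted types they sum to a proper multiple of $\delta$, and the statements must be adjusted (Remark \ref{r:twist}). Our versions hold in every affine type and reduce to those of \cite{RS} when the sums equal $\delta$.

The idea of pushing the base point toward the imaginary wall by the Coxeter sequence of mutations comes from \cite{RS}. The two periodic broken lines found there correspond to the two terms of $1+\hy^{m\delta}$. Mandel and Qin \cite{MQ} take a similar limit under Dehn twists, and their work combines with \cite{MSW} to give Theorem \ref{t:cheb} in types $\tilde A$ and $\tilde D$. The existence of a top term in Lemma \ref{l:cox} is an instance of Qin's bipointedness \cite{Qin}. Our limit restricts an $F$-polynomial to a face of its Newton polytope, an operation studied for representations by Fei \cite{Fei}. The sums displayed above have the shape of characters of the quantum loop algebra of $\mathfrak{sl}_2$ at a root of unity, where Gleitz \cite{Gleitz} found generalized cluster algebras of type C.

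For cluster characters, the analogue of Theorem \ref{t:delta} is the difference property of Dupont and of Ding, Xiao and Xu (see \cite{DXX,Dupont}). Li \cite{Li} recently used it to obtain the three-term exchange relation for skew-symmetric matrices without coefficients. There the middle coefficient is identified with a theta function by appeal to \cite{RS}.

We fix notation in Section \ref{s:back} and state the theorems in Section \ref{s:res}. Section \ref{s:tools} studies the limiting expansions, and Section \ref{s:proofs} deduces the theorems.

\section{Background}\label{s:back}

\subsection{Basic background}
Our conventions are those of \cite{RS}. Let $B=[b_{ij}]$ be a skew-symmetrizable $n\times n$ matrix with $b_{ij}\ge0$ for $i<j$. Assume that the Cartan matrix with off-diagonal entries $a_{ij}=-|b_{ij}|$ is of affine type. The simple roots $\alpha_i$ are a basis of a real vector space $V$ and of the root lattice $Q$. The simple co-roots $\alpha_i^\vee\in V$ span a lattice whose dual is $P\subset V^*$.

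For $\phi\in V$ write $\phi=\sum\phi_i\alpha_i$ and $|\phi|=\sum\phi_i$. For $\lambda\in V^*$ write $\lambda_i=\br{\lambda,\alpha_i^\vee}$. Vectors are compared coordinatewise, $Q^+$ is the set of nonzero $\phi\ge0$ in $Q$, and $[a]_+=\max(a,0)$. The simple reflections $s_i$ act on $V$ and dually on $V^*$, and $c=s_1\cdots s_n$.

The Euler form $E(\alpha_i^\vee,\alpha_j)$ is $a_{ij}$, $1$ or $0$ according as $i>j$, $i=j$ or $i<j$. Put $K=E+E^T$ and $\omega=E-E^T$, so that $K(\alpha_i^\vee,\alpha_j)=a_{ij}$ and $\omega(\alpha_i^\vee,\alpha_j)=b_{ij}$. The linear isomorphism $\nu\phi=-E(\,\cdot\,,\phi)$ carries $Q$ onto $P$.

Since $s_i\lambda=\lambda-\lambda_iK(\,\cdot\,,\alpha_i)$, induction on $i$ gives
\begin{equation}\label{e:steps}
(s_{i-1}\cdots s_1\nu\phi)_i=-\phi_i,\qquad s_i\cdots s_1\nu\phi=\nu\phi+K(\,\cdot\,,\phi_{\le i}),
\end{equation}
where $\phi_{\le i}=\sum_{j\le i}\phi_j\alpha_j$. For $i=n$ this is the classical identity $c^{-1}\nu\phi=E(\phi,\,\cdot\,)$. Applied twice, it shows that $c$ preserves $E$. Hence
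\begin{equation}\label{e:forms}
c\nu=\nu c,\qquad \omega(\,\cdot\,,\phi)=-\nu(\phi+c^{-1}\phi),\qquad K(\,\cdot\,,\phi)=\nu(c^{-1}\phi-\phi).
\end{equation}

\subsection{Scattering diagrams and theta functions}
Let $\Bbbk$ be a field of characteristic zero. We work with principal coefficients, in the ring $\Bbbk[x^{\pm1}][[y]]$ with monomials $x^\lambda y^\kappa$. We write
\begin{equation}\label{e:yhat}
\hy^\kappa=y^\kappa x^{\omega(\cdot,\kappa)}=y^\kappa x^{-\nu(\kappa+c^{-1}\kappa)}.
\end{equation}
To compute \emph{to order $N$} is to discard all terms with $|\kappa|>N$.

A point of $V^*$ is \emph{generic} if it lies on no rational hyperplane, and \emph{general} if it lies on exactly one. For general $p$, let $f_p$ be the product of the scattering terms on the walls of the cluster scattering diagram through $p$. If $f_p\ne1$, then $p\in\beta^\perp$ for a primitive $\beta\in Q^+$, and $f_p$ is a series in $\hy^\beta$ with constant term $1$. A path through $p$ picks up the \emph{crossing}
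\begin{equation}\label{e:cross}
x^\lambda y^\kappa\longmapsto x^\lambda y^\kappa f_p^{\pm\br{\lambda,\beta^\vee}},
\end{equation}
where $\beta^\vee$ is a positive multiple of $\beta$. We call $\beta$ the \emph{normal} of the crossing.

There is a theta function $\thet_{\chi,\lambda}$ for each generic $\chi$ and each $\lambda\in P$. Fix a generic $\rho$ with positive coordinates and put $\thet_\lambda=\thet_{\rho,\lambda}$. The next theorem collects \cite[Theorem 1.13, Remark 3.2, Theorem 3.5, Corollary 3.9, Theorem 4.9, Proposition 6.4]{GHKK}. See \cite[Section 2]{scatcomb} for the translation of conventions.

\begin{theorem}\label{t:GHKK}
The following hold for every exchange matrix.
\begin{enumerate}
\item\label{pos} $\thet_{\chi,\lambda}$ is $x^\lambda$ times a power series in $\hy$ with constant term $1$ and nonnegative coefficients. Also $\thet_{\chi,0}=1$.
\item\label{cons} The composite of the crossings along a generic path from $\chi$ to $\chi'$ sends $\thet_{\chi,\lambda}$ to $\thet_{\chi',\lambda}$.
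\item\label{clus} If $\lambda$ lies in a maximal $\mathbf g$-vector cone and $\chi$ is interior to that cone, then $\thet_{\chi,\lambda}=x^\lambda$, and $\thet_\lambda$ is the cluster monomial with $\mathbf g$-vector $\lambda$.
\item\label{struct} For $\lambda',\lambda''\in P$ there are constants $a_\kappa$, independent of $\chi$, such that
\[\thet_{\chi,\lambda'}\thet_{\chi,\lambda''}=\sum_{\kappa\ge0}a_\kappa y^\kappa\thet_{\chi,\mu(\kappa)},\qquad\mu(\kappa)=\lambda'+\lambda''+\omega(\,\cdot\,,\kappa).\]
For $\chi$ close enough to $\mu(\kappa)$, the coefficient of $x^{\lambda'+\lambda''}\hy^\kappa$ on the left is $a_\kappa$.
\end{enumerate}
\end{theorem}

In particular $a_0=1$ and $a_\kappa\ge0$. So there is no cancellation on the right, and \emph{for every $\chi$, the constant $a_\kappa$ is at most the coefficient of $x^{\lambda'+\lambda''}\hy^\kappa$ on the left.}

Theta functions with other coefficients are obtained by substituting monomials in the frozen variables for the $y_i$ \cite[Section 2.6]{canonical}. Thus identities among Laurent polynomial theta functions pass from principal to arbitrary coefficients.

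\subsection{Mutation of theta functions}
In this subsection we drop the convention on the numbering of $B$ and assume only that row $i$ is nonnegative. Mutation at $i$ then negates row and column $i$. Let $J_i$ negate the $i$th coordinate in $V$ and in $V^*$. Define a bijection $\eta_i$ of $V^*$, and of $P$, by
\[\eta_i\lambda=s_i\lambda\ \text{ if }\lambda_i\le0,\qquad \eta_i\lambda=J_i\lambda\ \text{ if }\lambda_i\ge0.\]
Products $w$ of the maps $s_i$ and $J_i$ act termwise on series by $w(x^\lambda y^\kappa)=x^{w\lambda}y^{w\kappa}$.

\begin{lemma}\label{l:mut}
With primes referring to $\mu_i(B)$,
\[\thet'_{\eta_i\chi,\eta_i\lambda}=\begin{cases}
y_i^{[\lambda_i]_+}\,s_i(\thet_{\chi,\lambda})&\text{if }\chi_i<0,\\
y_i^{[-\lambda_i]_+}\,J_i(\thet_{\chi,\lambda})&\text{if }\chi_i>0.
\end{cases}\]
Also $f'_{s_ip}=s_i(f_p)$ for general $p$ with $p_i<0$.
\end{lemma}

\begin{proof}
This is mutation invariance \cite[Theorem 1.24, Proposition 3.6]{GHKK} written in coordinates; see also \cite[Section 4]{canonical}. In \cite{GHKK}, points move by $T\chi=\chi+[\chi_i]_+\omega(\,\cdot\,,\alpha_i)$, and the leading monomial $x^\lambda$ becomes $x^\lambda\hy_i^{[\lambda_i]_+}$. On the side $\chi_i<0$, scattering terms and theta functions are unchanged. On the other side, each $x^\mu y^\kappa$ is multiplied by $\hy_i^{\mu_i}$. Relative to the new leading monomial, a term $x^\lambda\hy^\kappa$ therefore acquires the $\hy$-exponent
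\[\kappa-[\lambda_i]_+\alpha_i\qquad\text{or}\qquad\kappa+\bigl(\omega(\alpha_i^\vee,\kappa)-[-\lambda_i]_+\bigr)\alpha_i .\]
The mutated seed has basis $(s_i\alpha_j)_j$, so we pass to its coordinates by applying $s_i$. This turns $T$ into $\eta_i$, and the two exponents into $s_i\kappa+[\lambda_i]_+\alpha_i$ and $J_i\kappa+[-\lambda_i]_+\alpha_i$. Both $s_i$ and $J_i$ carry $\omega$ to $\omega'$, and the series in $\hy$ do not depend on the frozen rows. The formulas follow.
\end{proof}

\subsection{Acyclic affine type}
The kernel of $K$ is spanned by a primitive vector $\delta\in Q$ with positive coordinates. The vector $\xi=\nu\delta$ spans the \emph{imaginary ray}. It is fixed by $c$, and $\br{\xi,\delta}=-\frac12K(\delta,\delta)=0$. The \emph{level} $h(\lambda)=\br{\lambda,\delta}$ is preserved by each $s_i$ and satisfies $h(\nu\phi)=-\br{\xi,\phi}$. Our main object is the convex cone
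\[R=\{\phi\in V: c^j\phi\ge0\text{ for all }j\in\Z\}.\]

\begin{lemma}\label{l:R}
Every $\phi\in R$ has a finite $c$-orbit and satisfies $\br{\xi,\phi}=0$.
\end{lemma}

\begin{proof}
The Weyl group acts on $V/\mathbb R\delta$ through a finite group, so $c^m\phi=\phi+t\delta$ for some $m\ge1$ and some $t$. Then $\phi+jt\delta\ge0$ for all $j\in\Z$, so $t=0$. The sum of the orbit is fixed by $c$, so it is a multiple of $\delta$ by \eqref{e:forms}. Finally, $\xi$ is constant on the orbit and vanishes on $\delta$.
\end{proof}

The model of \cite{affdenom} consists of a set $\Phi_c$ of roots containing $\delta$, a compatibility relation on $\Phi_c$, and a piecewise linear bijection $\nu_c\colon V\to V^*$. This bijection carries $Q$ onto $P$ and agrees with $\nu$ on vectors $\phi\ge0$. The model also has a finite set $\Xi$ of positive real roots, empty when $n=2$, which is a union of $c$-orbits $\Xi_o$ of size at least $2$. By \eqref{e:forms}, the sum $\delta_o$ of $\Xi_o$ is a positive integer multiple of $\delta$.

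When discussing one orbit, we write $k$ for its size and choose any $\beta_0$ in it. We put $\beta_i=c^i\beta_0$ and $\beta_{[i,j]}=\beta_i+\dots+\beta_j$, an empty sum being $0$. The \emph{tube roots} are the $\beta_{[i,j]}$ with between $1$ and $k-1$ summands. The following facts are from \cite{affdenom}; see in particular Theorems 1.1 and 6.2 and Propositions 2.17, 5.6 and 5.12 there.

\begin{theorem}\label{t:model}
\leavevmode
\begin{enumerate}
\item Each $\phi\in V$ has a unique \emph{cluster expansion} $\sum_{\alpha\in\Phi_c}m_\alpha\alpha$, in which $m_\alpha\ge0$ and the roots that occur are pairwise compatible.
\item The cones spanned by compatible sets not containing $\delta$ are carried linearly by $\nu_c$ onto the $\mathbf g$-vector cones.
\item The tube roots are the positive real roots in $\Phi_c$ with finite $c$-orbit. They are also the real roots compatible with $\delta$. Two of them are compatible exactly when their sets of summands are nested, or are disjoint and nonadjacent under $c^{\pm1}$.
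\item\label{pair} For $\beta,\beta'\in\Xi$, the pairing $\br{\nu\beta',\beta^\vee}$ is $-1$ if $\beta=\beta'$, is $1$ if $\beta=c\beta'$, and is $0$ otherwise.
\end{enumerate}
\end{theorem}

Write $X_\phi=\thet_{\nu_c(\phi)}$ for $\phi\in Q$. If $m_\delta=0$, then $X_\phi$ is a cluster monomial by Theorem \ref{t:GHKK}.\ref{clus}. That is, the $m_\alpha$ are integers and
\begin{equation}\label{e:mono}
X_\phi=\prod_\alpha X_\alpha^{m_\alpha}\qquad(m_\delta=0).
\end{equation}

Let $M\subseteq R$ be the monoid generated by $\Xi\cup\{\delta\}$. The \emph{imaginary wall} $\dinf$ is the cone spanned by $\nu(M)$.

\begin{lemma}\label{l:M}
Each $\phi\in Q$ in the real span of $M$ is uniquely $m\delta+\sum_{\beta\in\Xi}t_\beta\beta$ with $\min_{\beta\in\Xi_o}t_\beta=0$ for every $o$. These coefficients are integers, and the following hold.
\begin{enumerate}
\item\label{memb} $\nu\phi\in\dinf\iff m\ge0\iff\phi\in M$. In particular, $M\cap\Z\Xi_o=\N\Xi_o$.
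\item\label{indec} No root in $\Xi$ is a sum of two nonzero elements of $M$. Neither is $\delta$, unless $\delta=\delta_o$ for some $o$.
\item\label{expn} The cluster expansion of $\phi\in M$ is $m\delta$ plus a sum of tube roots whose summands $\beta$ have $t_\beta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We reach this form by trading orbit sums for multiples of $\delta$, and a nonnegative combination yields $m\ge0$. By Theorem \ref{t:model}.\ref{pair}, the integer $\br{\nu\phi,\beta_i^\vee}$ equals $t_{\beta_{i-1}}-t_{\beta_i}$. So the $t_\beta$ are unique and integral, and then so is $m$, since $\delta$ is primitive. Assertions \ref{memb} and \ref{indec} follow from uniqueness. For Assertion \ref{expn}, split each set $\{\beta:t_\beta\ge t\}$, for $t=1,2,\dots$, into maximal cyclic intervals. These give pairwise compatible tube roots with sum $\sum t_\beta\beta$.
\end{proof}

\subsection{Generalized cluster algebras}\label{s:gca}
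The definition from \cite{CS}, normalized as in \cite{RS}, is needed only for Theorem \ref{t:gca}. A seed has algebraically independent variables $x_j$ and a skew-symmetrizable matrix $[e_{ij}]$ whose column $j$ is divisible by a fixed degree $d_j$. It also has tuples $(p_{j;0},\dots,p_{j;d_j})$ in a tropical semifield, normalized by $p_{j;0}\oplus p_{j;d_j}=1$. Mutation at $i$ mutates the matrix, reverses the $i$th tuple, and replaces $x_i$ by $x_i'$, where
\[x_ix_i'=\sum_{\ell=0}^{d_i}p_{i;\ell}\prod_jx_j^{[e_{ji}]_+-\ell e_{ji}/d_i}.\]
For $j\ne i$, it multiplies $p_{j;\ell}$ by $p_{i;0}^{(1-\ell/d_j)[e_{ij}]_+}p_{i;d_i}^{(\ell/d_j)[-e_{ij}]_+}$ and then rescales the tuple to normalize it. The generalized cluster algebra is generated, over a ring containing all the $p_{j;\ell}$, by the variables of all seeds.

\section{Main results}\label{s:res}

Coefficients are arbitrary in this section unless stated otherwise. By Lemma \ref{l:M}, the theta functions in the imaginary wall are the $X_\phi=\thet_{\nu_c(\phi)}$ with $\phi\in M$.

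\subsection{Theta functions in the imaginary wall}

\begin{theorem}\label{t:delta}
For $\beta\in\Xi_o$,
\[X_{\delta_o}=X_\beta X_{\delta_o-\beta}-y^\beta X_{\delta_o-\beta-c^{-1}\beta}-y^{c\beta}X_{\delta_o-\beta-c\beta}.\]
\end{theorem}

\begin{remark}\label{r:twist}
The version in \cite{RS} has $\delta$ in place of $\delta_o$. To see that the change is needed, take
\[B=\begin{bmatrix}0&2&0\\-1&0&1\\0&-2&0\end{bmatrix},\]
of type $D_3^{(2)}$. Here $\delta=\alpha_1+\alpha_2+\alpha_3$ and $c\alpha_2=2\delta-\alpha_2$. So $\{\alpha_2,c\alpha_2\}$ is an orbit in $\Xi$ with sum $2\delta$. For $\beta=\alpha_2$, the formula with $\delta$ would read
\[X_\delta=X_{\alpha_2}X_{\alpha_1+\alpha_3}-(y_2+y_1^2y_2y_3^2)X_{-\delta}.\]
The first product has degree at most $1$ in $y_1$ by Lemma \ref{l:cox}.\ref{top}. The right side would thus have a negative coefficient, contrary to Theorem \ref{t:GHKK}.\ref{pos}.
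\end{remark}

\begin{theorem}\label{t:cheb}
We have $X_{m\delta}^2=X_{2m\delta}+2y^{m\delta}$ for $m\ge1$, and
\[X_{m\delta}X_{\ell\delta}=X_{(m+\ell)\delta}+y^{\ell\delta}X_{(m-\ell)\delta}\qquad\text{for }m>\ell\ge1.\]
\end{theorem}

The case $\ell=1$ is the Chebyshev recursion.

\begin{theorem}\label{t:prod}
If $\phi\in Q$ has cluster expansion $\sum m_\alpha\alpha$, then
\[X_\phi=X_{m_\delta\delta}\prod_{\alpha\ne\delta}X_\alpha^{m_\alpha}.\]
\end{theorem}

\subsection{Imaginary exchange relations}

\begin{theorem}\label{t:exch}
Let $\beta=\beta_0$ and $\beta'=\beta_\ell$ lie in an orbit $\Xi_o$ of size $k$, with $0<\ell<k$. Put $\phi=\beta_{[1,\ell-1]}$ and $\phi'=\beta_{[\ell+1,k-1]}$. Then
\begin{align*}
X_{\delta_o-\beta}X_{\delta_o-\beta'}
&=X_{\delta_o}X_\phi X_{\phi'}+y^{\phi'+\beta}X_\phi^2+y^{\phi+\beta'}X_{\phi'}^2\\
&=X_{\delta_o+\phi+\phi'}+y^{\phi'+\beta}X_{2\phi}+y^{\phi+\beta'}X_{2\phi'}.
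\end{align*}
\end{theorem}

\subsection{The imaginary subalgebra and tube subalgebras}
Let $\mathcal I$ be the span of $\{X_\phi:\phi\in M\}$ over $\Bbbk[y^\kappa:\kappa\in\Z M]$. Let $\mathcal T_o$ be the span of $\{X_\phi:\phi\in\N\Xi_o\}$ over $\Bbbk[y^\kappa:\kappa\in\Z\Xi_o]$.

\begin{theorem}\label{t:sub}
Both $\mathcal I$ and $\mathcal T_o$ are subalgebras of the cluster algebra. Over its ground ring, $\mathcal T_o$ is generated by the $X_\gamma$ for tube roots $\gamma\in\N\Xi_o$. Likewise $\mathcal I$ is generated by $X_\delta$ and the $X_\gamma$ for all tube roots $\gamma$. If some $\delta_o$ equals $\delta$, then $\Z M=\Z\Xi$ and the generator $X_\delta$ is redundant.
\end{theorem}

\begin{theorem}\label{t:gca}
Suppose that the $y_i$ are algebraically independent.
\begin{enumerate}
\item\label{gca1} $\mathcal T_o$ is a generalized cluster algebra of type $C_{k-1}$ over $\Bbbk[z_*,z_\beta^{\pm1}:\beta\in\Xi_o]$, where $z_*=X_{\delta_o}$ and $z_\beta=y^\beta$. Its cluster variables are the $X_\gamma$ for tube roots $\gamma\in\N\Xi_o$. Its seeds correspond to the maximal compatible sets of these roots.
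\item\label{gca2} If $\Xi\ne\emptyset$ and every $\delta_o$ equals $\delta$, then $\mathcal I$ is the tensor product of the $\mathcal T_o$ over $\Bbbk[X_\delta,y^{\pm\delta}]$.
\end{enumerate}
For arbitrary coefficients, $\mathcal T_o$ and $\mathcal I$ are obtained from these algebras by specializing the monomials in $y$, with no further relations.
\end{theorem}

\section{Tools}\label{s:tools}

\subsection{Mutation and the Coxeter element}
Mutate $B$ at $1,2,\dots,n$ in turn. Row $i$ is nonnegative at step $i$, and the final matrix is $B$ again. Put $\eta=\eta_n\cdots\eta_1$. Let $U$ be the open cone $\{\nu\phi:\text{all }\phi_i>0\}$, which contains $\xi$.

\begin{lemma}\label{l:cox}
Let $\lambda=\nu\phi\in P$.
\begin{enumerate}
\item\label{level} If $\phi\ge0$, then $\eta\lambda=c^{-1}\lambda$. Otherwise $h(\eta\lambda)<h(\lambda)$.
\item\label{equiv} For generic $\chi\in U$ we have $\thet_{c^{-1}\chi,\eta\lambda}=y^\sigma c^{-1}(\thet_{\chi,\lambda})$, where $\sigma\in Q$ depends only on $\lambda$ and is $0$ if $\phi\ge0$. For general $p\in U$ we have $f_{c^{-1}p}=c^{-1}(f_p)$.
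\item\label{top} If $\phi\ge0$, then every term $x^\lambda\hy^\kappa$ of $\thet_\lambda$ has $\kappa\le\phi$. The exponent $\kappa=\phi$, and more generally each $\kappa=\phi_{\le r}$, occurs with coefficient $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi\ge0$, then by \eqref{e:steps} step $i$ meets the coordinate $-\phi_i$ and acts by $s_i$. Otherwise, at the first $i$ with $\phi_i<0$, the map $J_i$ negates a positive coordinate and so lowers the level. No step raises the level. This proves Assertion \ref{level}.

For points of $U$, the first case of Lemma \ref{l:mut} applies at every step. This gives Assertion \ref{equiv}.

For $\chi=\rho$, the second case applies at every step. So $y^{\phi_{\le r}}J_r\cdots J_1(\thet_\lambda)$ is a theta function for the matrix reached after $r$ steps. It is therefore a power series in $y$ whose $y$-free term has coefficient $1$. This gives Assertion \ref{top}, the inequality coming from $r=n$.
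\end{proof}

\subsection{Walls near the imaginary wall}
For $\kappa\in Q^+$, let $W_\kappa\subseteq\kappa^\perp$ be the closure of the set of general points $p$ such that $\hy^\kappa$ occurs in $f_p$. To order $N$, a crossing is trivial unless it takes place on one of the finitely many closed sets $W_\kappa$ with $|\kappa|\le N$. The next lemma is all that we need to know about these sets.

\begin{lemma}\label{l:walls}
If $W_\kappa$ contains a point $p=\mu+t\xi$ with $\mu\in\nu(R)$ and $t>0$, then $\kappa\in R$.
\end{lemma}

\begin{proof}
The whole $c$-orbit of $p$ lies in the open set $U$. For each $j\in\Z$, Lemma \ref{l:cox}.\ref{equiv} therefore gives $f_{c^jq}=c^j(f_q)$ for all general $q$ near enough to $p$. So $c^j\kappa$ is an exponent in a scattering term, and $c^j\kappa\ge0$.
\end{proof}

Call a crossing \emph{regular} if its normal lies in $R$. By Lemma \ref{l:R}, regular crossings fix $x^\xi$ and $\hy^\delta=y^\delta x^{-2\xi}$.

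\subsection{Expansion at the imaginary ray}
Define
\[\thet^\infty_\lambda=\lim_{\ep\to0^+}\thet_{\xi+\ep\rho,\lambda},\]
omitting the countably many $\ep$ for which $\xi+\ep\rho$ is not generic. To any given order, the composite of the crossings from $\rho$ to $\xi+\ep\rho$ is constant for small $\ep$. So the limit exists, and a single continuous automorphism fixing the $y_i$ sends every $\thet_\lambda$ to $\thet^\infty_\lambda$. \emph{An identity among theta functions therefore holds if and only if it holds for the $\thet^\infty_\lambda$.} We write
\[\thet^\infty_{\nu\phi}=x^{\nu\phi}G_\phi,\]
where $G_\phi$ is a series in $\hy$ with constant term $1$ and nonnegative coefficients.

\begin{lemma}\label{l:limit}
\leavevmode
\begin{enumerate}
\item\label{move} Given $\mu\in\nu(R)$ and $N$, there are generic points $\chi$ arbitrarily close to $\mu$ with the following property. To order $N$, one composite of regular crossings sends every $\thet^\infty_\lambda$ to $\thet_{\chi,\lambda}$.
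\item\label{sym} $\thet^\infty_{\eta\lambda}=y^\sigma c^{-1}(\thet^\infty_\lambda)$ for all $\lambda\in P$, with $\sigma$ as in Lemma \ref{l:cox}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the union of the $W_\kappa$ with $|\kappa|\le N$ and $\kappa\notin R$. For any $t>0$, the segment from $\xi$ to $\mu+t\xi$ misses the closed set $W$ by Lemma \ref{l:walls}. So does a convex neighborhood of the segment. Inside this neighborhood, take a generic path from $\xi+\ep\rho$ to a point $\chi$ near $\mu+t\xi$. With $t$ and $\ep$ small, Theorem \ref{t:GHKK}.\ref{cons} gives Assertion \ref{move}.

For small $\ep$, the segment from $\xi+\ep\rho$ to $c^{-1}(\xi+\ep\rho)=\xi+\ep c^{-1}\rho$ also misses $W$. It misses $W_\kappa$ for $\kappa\in R$ as well, because its endpoints take the positive values $\ep\br{\rho,\kappa}$ and $\ep\br{\rho,c\kappa}$ on $\kappa$. The theta functions at the two endpoints thus agree to order $N$, and so have the same limit. Now let $\ep\to0^+$ in Lemma \ref{l:cox}.\ref{equiv}.
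\end{proof}

\begin{proposition}\label{p:support}
Let $\phi\in R\cap Q$. Then $G_\phi$ is a polynomial, each of its exponents $\kappa$ satisfies $\kappa\in R$ and $\phi-\kappa\in R$, and the coefficient of $\hy^\phi$ is $1$.
\end{proposition}

\begin{proof}
Lemma \ref{l:limit}.\ref{sym} gives $\thet^\infty_{\nu c^j\phi}=c^j(\thet^\infty_{\nu\phi})$ for all $j\in\Z$. If $\kappa$ is an exponent of $G_\phi$, then $c^j\kappa$ is an exponent of $G_{c^j\phi}$, so it is nonnegative. Thus $\kappa\in R$, and $\br{\xi,\kappa}=0$.

The segment from $\xi+\ep\rho$ back to $\rho$ meets $\beta^\perp$, for $\beta\in Q^+$, only if $\br{\xi,\beta}<0$. Passing from $\thet^\infty_{\nu\phi}$ back to $\thet_{\nu\phi}$ therefore only adds terms with $\br{\xi,\kappa}<0$. In other words, $\thet^\infty_{\nu\phi}$ consists of exactly the terms of $\thet_{\nu\phi}$ with $\br{\xi,\kappa}=0$. By Lemma \ref{l:cox}.\ref{top}, the coefficient of $\hy^\phi$ is $1$ and every exponent satisfies $\kappa\le\phi$. The same inequality for $c^j\phi$ reads $c^j(\phi-\kappa)\ge0$.
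\end{proof}

Call a series \emph{homogeneous} if all its $x$-exponents have the same level.

\begin{proposition}\label{p:homog}
For $\phi\in Q$, the series $\thet^\infty_{\nu\phi}$ is homogeneous if and only if $\phi\in R$. Moreover, $R\cap Q=M$.
\end{proposition}

\begin{proof}
Let $\phi\in R$. By Proposition \ref{p:support} and \eqref{e:yhat}, each $x$-exponent is $\nu(\phi-\kappa-c^{-1}\kappa)$ with $\kappa\in R$. This has level $0$ by Lemma \ref{l:R}.

Conversely, let $\lambda=\nu\phi$ and suppose that $\thet^\infty_\lambda$ is homogeneous. By Lemma \ref{l:limit}.\ref{sym}, every $\thet^\infty_{\eta^j\lambda}$ with $j\in\Z$ is homogeneous of the same level. So $h(\eta^j\lambda)$ does not depend on $j$. By Lemma \ref{l:cox}.\ref{level}, each $\eta^j\lambda$ is the image under $\nu$ of a nonnegative vector, and $\eta^j\lambda=\nu(c^{-j}\phi)$. Hence $\phi\in R$.

Finally, let $\phi\in R\cap Q$. By Lemma \ref{l:M}.\ref{memb}, it suffices to show that each real root $\alpha$ in the cluster expansion of $\phi$ is a tube root. If $m_\delta>0$, this holds because $\alpha$ is compatible with $\delta$. If $m_\delta=0$, then \eqref{e:mono} writes the homogeneous series $\thet^\infty_{\nu\phi}$ as a product of the $\thet^\infty_{\nu_c(\alpha)}$. These factors have nonnegative coefficients, so each is homogeneous. Thus $\nu_c(\alpha)\in\nu(R)=\nu_c(R)$, so $\alpha\in R$. Then $\alpha$ is positive with finite $c$-orbit, and is a tube root.
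\end{proof}

\subsection{A multiplication rule}

\begin{proposition}\label{p:mult}
Let $\phi',\phi''\in M$, put $\phi=\phi'+\phi''$, and write $G_{\phi'}G_{\phi''}=\sum g_\kappa\hy^\kappa$. Call $\kappa$ \emph{admissible} if $g_\kappa\ne0$ and $\phi-\kappa-c^{-1}\kappa\in M$. Then
\[X_{\phi'}X_{\phi''}=\sum_{\kappa\text{ admissible}}a_\kappa\,y^\kappa X_{\phi-\kappa-c^{-1}\kappa}.\]
This is a finite sum with $\kappa\in M$ and $a_0=1$. For admissible $\kappa$, we have $a_\kappa=g_\kappa$ in each of the following cases.
\begin{enumerate}[label=\rm(\roman*),ref=(\roman*)]
\item\label{ci} $\kappa\in\Xi$ and $\br{\nu\phi,\kappa}=0$.
\item\label{cii} $\phi$ and all exponents of $G_{\phi'}G_{\phi''}$ are multiples of $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem \ref{t:GHKK}.\ref{struct} gives
\[x^{\nu\phi}G_{\phi'}G_{\phi''}=\sum_\kappa a_\kappa y^\kappa\thet^\infty_{\nu(\phi-\kappa-c^{-1}\kappa)}.\]
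The left side is homogeneous, and there is no cancellation on the right. If $a_\kappa\ne0$, then $g_\kappa\ne0$ and the corresponding summand is homogeneous. So $\kappa$ is admissible by Proposition \ref{p:homog}. By Proposition \ref{p:support}, there are finitely many such $\kappa$, all in $M$.

Let $\kappa$ be admissible, and apply Lemma \ref{l:limit}.\ref{move} with $\mu=\nu(\phi-\kappa-c^{-1}\kappa)$ and $N=|\kappa|$. By Theorem \ref{t:GHKK}.\ref{struct}, $a_\kappa$ is the coefficient of $x^{\nu\phi}\hy^\kappa$ after some regular crossings have been applied to the left side. In case \ref{cii}, these crossings fix the left side.

In case \ref{ci}, the crossings keep all $\hy$-exponents in $M$, and $\kappa$ is not a sum of two nonzero elements of $M$. So a crossing can change the coefficient of $x^{\nu\phi}\hy^\kappa$ only if its normal is $\kappa$, and only through its action on $x^{\nu\phi}$. Such a crossing fixes $x^{\nu\phi}$ by \eqref{e:cross}.
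\end{proof}

\section{Proofs}\label{s:proofs}

By \eqref{e:yhat}, the expansion of $y^\kappa X_{\phi-\kappa-c^{-1}\kappa}$ at the imaginary ray is $x^{\nu\phi}\hy^\kappa G_{\phi-\kappa-c^{-1}\kappa}$ whenever the index lies in $M$. We use this to pass between identities for the $X$'s and identities for the $G$'s.

\subsection{Proof of Theorem \ref{t:delta}}
Put $w_l=\hy^{\beta_{[1,l]}}$, so that $w_0=1$. Along with the theorem, we prove that for every choice of $\beta_0$,
\begin{equation}\label{e:G}
G_{\beta_{[1,j]}}=w_0+w_1+\dots+w_j\quad(0\le j<k),\qquad G_{\delta_o}=1+\hy^{\delta_o}.
\end{equation}
The case $j=0$ is trivial. The case $j=1$ follows from Proposition \ref{p:support} and Lemma \ref{l:M}.\ref{indec}, since $R\cap Q=M$.

For $2\le j\le k$, apply Proposition \ref{p:mult} to $X_{\beta_{[1,j-1]}}X_{\beta_j}$. By induction, the exponents $\kappa$ are $\beta_{[1,l]}$ and $\beta_{[1,l]}+\beta_j$ for $0\le l<j$, each with $g_\kappa=1$. By Lemma \ref{l:M}.\ref{memb}, $\kappa$ is admissible exactly when $\beta_{[1,j]}-\kappa-c^{-1}\kappa$ has nonnegative coordinates in $\Xi_o$. If $l\ge2$, the $\beta_1$-coordinate is negative. If $l=1$, the $\beta_0$-coordinate is negative unless $j=k$ and $\kappa=\beta_1$.

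So the admissible exponents are $0$ and $\beta_j$, together with $\beta_1$ when $j=k$. The nonzero ones fall under case \ref{ci}, by Theorem \ref{t:model}.\ref{pair}. Hence
\[X_{\beta_{[1,j-1]}}X_{\beta_j}=X_{\beta_{[1,j]}}+y^{\beta_j}X_{\beta_{[1,j-2]}}+
\begin{cases}0&\text{if }j<k,\\ y^{\beta_1}X_{\beta_{[2,k-1]}}&\text{if }j=k.\end{cases}\]
For $j=k$ this is Theorem \ref{t:delta} with $\beta=\beta_k$. For $j<k$ it gives
\[G_{\beta_{[1,j]}}=(w_0+\dots+w_{j-1})(1+\hy^{\beta_j})-\hy^{\beta_j}(w_0+\dots+w_{j-2})=w_0+\dots+w_j.\]
For $j=k$ we also subtract $\hy^{\beta_1}G_{\beta_{[2,k-1]}}=w_1+\dots+w_{k-1}$, which leaves $1+w_k$.\qed

\subsection{Proof of Theorem \ref{t:cheb}}
Put $u=x^\xi$ and $v=x^\xi\hy^\delta$, so that $uv=y^\delta$. The theorem follows at once from the formula
\begin{equation}\label{e:uv}
\thet^\infty_{m\xi}=u^m+v^m,\quad\text{that is,}\quad G_{m\delta}=1+\hy^{m\delta}\qquad(m\ge1).
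\end{equation}
If some $\delta_o$ equals $\delta$, the case $m=1$ is part of \eqref{e:G}. Otherwise it follows from Proposition \ref{p:support} and Lemma \ref{l:M}.\ref{indec}.

Assume \eqref{e:uv} up to $m$. Then $G_{m\delta}G_\delta=1+\hy^\delta+\hy^{m\delta}+\hy^{(m+1)\delta}$, and an exponent $j\delta$ of this polynomial is admissible exactly when $2j\le m+1$. Case \ref{cii} of Proposition \ref{p:mult} gives $X_\delta^2=X_{2\delta}+2y^\delta$ if $m=1$, and $X_{m\delta}X_\delta=X_{(m+1)\delta}+y^\delta X_{(m-1)\delta}$ if $m\ge2$. In both cases,
\[\thet^\infty_{(m+1)\xi}=(u^m+v^m)(u+v)-uv(u^{m-1}+v^{m-1})=u^{m+1}+v^{m+1},\]
which completes the induction.\qed

\subsection{Proof of Theorem \ref{t:prod}}
By \eqref{e:mono} we may assume that $m=m_\delta>0$. The other roots in the expansion are then tube roots, so $\phi\in M$. By Lemma \ref{l:M}, $m$ is an integer and $\psi=\phi-m\delta$ lies in $M$, while $\psi-m\delta$ does not. By \eqref{e:mono} again, it suffices to show that $X_{m\delta}X_\psi=X_\phi$.

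Fix $N$. Take a ball around $\nu\psi$ that meets a hyperplane $\kappa^\perp$, with $\kappa\in Q^+$ and $|\kappa|\le N$, only if the hyperplane contains $\nu\psi$. To order $N$, crossings inside this ball fix $x^{\nu\psi}$. The ball meets the interior of a maximal $\mathbf g$-vector cone containing $\nu\psi$. So by Theorem \ref{t:GHKK}.\ref{clus}, $\thet_{\chi,\nu\psi}=x^{\nu\psi}$ to order $N$ throughout the ball.

Choose $\chi$ in the ball as in Lemma \ref{l:limit}.\ref{move}. Regular crossings fix $u^m+v^m$, so to order $N$,
\[\thet_{\chi,m\xi}\,\thet_{\chi,\nu\psi}=x^{\nu\phi}(1+\hy^{m\delta}).\]
As $N$ is arbitrary, the bound following Theorem \ref{t:GHKK} shows that $a_\kappa=0$ unless $\kappa$ is $0$ or $m\delta$. The latter is not admissible, since $\phi-2m\delta=\psi-m\delta\notin M$.\qed

\subsection{Proof of Theorem \ref{t:exch}}
Put $A=G_\phi$, $A'=G_{\phi'}$, $w=\hy^{\phi+\beta'}$ and $w'=\hy^{\phi'+\beta}$. By \eqref{e:G},
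\[G_{\delta_o-\beta}=A+wA',\qquad G_{\delta_o-\beta'}=A'+w'A,\qquad G_{\delta_o}=1+ww'.\]
Multiply the identity
\[(A+wA')(A'+w'A)=(1+ww')AA'+w'A^2+wA'^2\]
by $x^\lambda$, where $\lambda=\nu(2\delta_o-\beta-\beta')=\nu(\delta_o+\phi+\phi')$. By \eqref{e:yhat}, $x^\lambda w'=y^{\phi'+\beta}x^{2\nu\phi}$ and $x^\lambda w=y^{\phi+\beta'}x^{2\nu\phi'}$. This gives the first equality of the theorem. The second follows from Theorem \ref{t:prod}.\qed

\subsection{Proof of Theorem \ref{t:sub}}
Proposition \ref{p:mult} shows that $\mathcal I$ is closed under multiplication. By Lemma \ref{l:M}, the cluster expansion of $\phi\in\N\Xi_o$ is an integer multiple of $\delta_o$ plus tube roots in $\N\Xi_o$. So the exponents of $G_\phi$ lie in $\N\Xi_o$, by Theorem \ref{t:prod}, \eqref{e:G} and \eqref{e:uv}. Since $M\cap\Z\Xi_o=\N\Xi_o$, Proposition \ref{p:mult} shows that $\mathcal T_o$ is closed under multiplication too. The statements about generators follow from Theorems \ref{t:delta}, \ref{t:cheb} and \ref{t:prod}.

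With principal coefficients, each $X_\gamma$ is a cluster variable. If $X_\delta$ is not redundant, it still lies in the cluster algebra: it is a Laurent polynomial in every cluster \cite[Proposition 7.1]{GHKK}, and the cluster algebra equals its upper cluster algebra \cite[Proposition 1.8, Corollary 1.19]{BFZ}. For other coefficients, substitute for the $y_i$.\qed

\subsection{Proof of Theorem \ref{t:gca}}
We use the seeds of \cite[Section 3.4]{RS}, described by triangulations. Write the arc $(i,j)$ for $\beta_{[i+1,j-1]}$, and $X_{ij}$ for its theta function. Thus $(i,j)=(i+k,j+k)$ and $X_{i,i+1}=1$. Compatibility means that no translates of the two arcs cross. For a suitable $\beta_0$, a maximal compatible set therefore consists of the \emph{long arc} $(0,k)$ and the diagonals of a triangulation of the polygon with vertices $0,\dots,k$.

\smallskip\noindent\textit{Exchange relations.}
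For $0\le i<j<l<m\le k$, we claim that
\begin{equation}\label{e:ptolemy}
X_{il}X_{jm}=X_{im}X_{jl}+y^{\beta_{[j+1,l]}}X_{ij}X_{lm}.
\end{equation}
Put $S_{ij}=w_i+\dots+w_{j-1}$, so that $G_{(i,j)}=S_{ij}/w_i$ by \eqref{e:G}. Then \eqref{e:ptolemy} is the identity $S_{il}S_{jm}=S_{im}S_{jl}+S_{ij}S_{lm}$, divided by $w_iw_j$.

\smallskip\noindent\textit{Seeds.}
Give the long arc degree $2$ and the diagonals degree $1$. In each triangle $i<j<l$, call $j$ the \emph{middle} and draw arrows $(i,j)\to(i,l)\to(j,l)\to(i,j)$. For each arrow $\psi\to\gamma$ between nonzero roots, put $e_{\psi\gamma}=d_\gamma$ and $e_{\gamma\psi}=-d_\psi$. All other entries are $0$.

Work in the tropical semifield on $z_*$ and the $z_\beta$, and choose monomials $Z_i$ with $Z_i/Z_{i-1}=z_{\beta_i}$. A diagonal is the longest side of an inner triangle, with middle $j$, and a shorter side of an outer triangle, with middle $j'$. Give it the normalized pair $(p_0,p_1)$ with $p_0/p_1=Z_{j'}/Z_j$. If the triangle on the long arc has middle $j$, give the long arc the tuple $(Z_k/Z_j,\,z_*,\,Z_j/Z_0)$.

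The exchange relations of this seed are \eqref{e:ptolemy} and Theorem \ref{t:exch}. Its variables, together with $X_{\delta_o}$ and the $y^\beta$, are algebraically independent, because their leading monomials have linearly independent exponents.

\smallskip\noindent\textit{Mutations.}
We check that mutation takes one such seed to another. A tuple is determined by its ratio $p_0/p_d$ and, for the long arc, by $p_1^2/(p_0p_2)$. The latter is unchanged by mutation and equals $z_*^2Z_0/Z_k$ in all our seeds. So only the matrices and ratios need checking.

First flip $(i,l)$ to $(j,m)$ in a quadrilateral $i<j<l<m$. The arrows mutate as for any flip in a polygon \cite[Section 12]{FZ}, and the pair $(Z_l/Z_j,1)$ is reversed. Mutation multiplies the ratio of $\psi$ by $(Z_l/Z_j)^{d_\psi}$ for $\psi=(j,l)$ and $\psi=(i,m)$, and fixes the other ratios. This agrees with the flip, which moves the outer middle of $(j,l)$ from $j$ to $l$ and the inner middle of $(i,m)$ from $l$ to $j$. The opposite flip follows because mutation is an involution.

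Next exchange $(0,k)$ for $(j,j+k)$, where $j$ is the middle. Mutation reverses the tuple and the arrows of the triangle $0<j<k$, which yields the data of the triangle $j<k<j+k$. It multiplies the ratio of $(j,k)$ by $Z_k/Z_j$ and that of $(0,j)$ by $Z_0/Z_j$. This agrees with their new outer middles $k$ and $0$.

These moves connect all maximal compatible sets. The set $\{(0,j):2\le j\le k\}$ has a matrix of type $C_{k-1}$ in the convention of \cite{RS}. With Theorem \ref{t:sub}, this proves Assertion \ref{gca1}.

\smallskip\noindent\textit{Tensor product.}
Suppose that every $\delta_o$ equals $\delta$. By Lemma \ref{l:M} and Theorems \ref{t:cheb} and \ref{t:prod}, $\mathcal T_o$ is free over $\Bbbk[X_\delta,y^{\pm\delta}]$ on the elements $y^\kappa X_\psi$, where $\kappa,\psi\in\N\Xi_o$ each have a zero coordinate in $\Xi_o$. For the same reason, $\mathcal I$ is free on the products of one such element from each orbit. This proves Assertion \ref{gca2}.

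\smallskip\noindent\textit{Specialization.}
It remains to show that the $X_\phi$ with $\phi\in M$ stay linearly independent over the coefficients after substitution. The exponent of $x_i$ in a term $x^{\nu\phi}\hy^\kappa$ of $X_\phi$ is
\[-\phi_i+\sum_{j<i}|b_{ij}|(\phi_j-\kappa_j)+\sum_{j>i}b_{ij}\kappa_j,\]
where $0\le\kappa\le\phi$. Renumber, without changing $c$, so that the nonnegative rows of $B$ are exactly rows $1,\dots,r$. The exponent $\kappa=\phi_{\le r}$ occurs by Lemma \ref{l:cox}.\ref{top}, and we claim that it gives the lexicographically least $x$-exponent.

Indeed, compare it with another $\kappa$. If $\kappa_j=0$ for all $j>r$, then no coordinate of the $x$-exponent decreases. Otherwise take the least $j>r$ with $\kappa_j>0$. No coordinate before $j$ decreases, and one increases, because $b_{ij}>0$ for some $i<j$.

This least exponent has coordinates $-\phi_i+\sum_{r<j<i}|b_{ij}|\phi_j$, so it determines $\phi$. By positivity, its coefficient remains nonzero after substitution. Linear independence follows.\qed

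\end{document}
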